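\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The spectral measure of non-normal matrices\\
under vanishing noise of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the empirical measure of eigenvalues of an arbitrary large
deterministic matrix after the addition of vanishing noise with independent
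entries. The answer is an explicit deterministic measure, which depends on the
noise only through its size $\sigma_N$. There is no lower bound on $\sigma_N$,
and the entries may be discrete. We deduce a necessary and sufficient condition
for convergence to the Brown measure. When the entries have a bounded density,
we also show that the same measure is produced by $n\gg N/\log(1/\sigma_N)$
noisy entries in random positions, and that this threshold is sharp.
\end{abstract}

\section{Introduction}
Let $A_N$ be a sequence of deterministic $N\times N$ matrices, with eigenvalues
$\lambda_i(A_N)$ and empirical measure
$$L_N^A=\frac1N\sum_{i=1}^N\delta_{\lambda_i(A_N)}\,.$$
If $A_N$ is not normal, a tiny perturbation may move this measure a long way.
Take the Jordan block $T_N$, which has ones just above the diagonal and zeros
elsewhere. Its only eigenvalue is $0$, but an entry $\sigma>0$ placed in the
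lower left corner spreads the spectrum evenly over the circle of radius
$\sigma^{1/N}$.

Suppose that the $A_N$ are bounded in operator norm and converge in $*$-moments
to an element $a$ of a tracial $W^*$ probability space $({\cal A},\varphi)$. The
natural candidate for the limiting spectrum is then the Brown measure
\cite{Brown},
$$\nu_a=\frac1{2\pi}\Delta u_a,\qquad u_a(z)=\varphi(\log|a-z|)\,.$$
\'Sniady \cite{Sniady} proved that Ginibre noise which vanishes slowly enough
always leads to $\nu_a$. Guionnet, Wood and Zeitouni \cite{GWZ} proved that
polynomially small Gaussian noise leads to $\nu_a$, provided that $a$ satisfies
a regularity condition and that some polynomially small deterministic
perturbation leads to $\nu_a$. They also gave examples in which polynomially
small noise leads elsewhere.

In this paper we find the spectrum for every sequence $A_N$ and every vanishing
noise level. For an $N\times N$ matrix $M$, let $s_j(M)$ be its singular values
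and let $\|M\|_2=(N^{-1}\tr M^*M)^{1/2}$ be its \emph{normalized}
Hilbert--Schmidt norm.

\begin{definition}[Regularized spectral measure]
For $\eta\ge0$ and $z\in\C$, set
$$u_{M,\eta}(z)=\frac1{2N}\sum_{j=1}^N\log\big(s_j(M-z)^2+\eta^2\big),
\qquad \mu_{M,\eta}=\frac1{2\pi}\Delta u_{M,\eta}\,.$$
\end{definition}

By the Cauchy--Binet formula, $e^{2Nu_{M,\eta}}$ is a sum of squared moduli of
polynomials. Hence $u_{M,\eta}$ is subharmonic. It equals $\log|z|+o(1)$ at
infinity, so $\mu_{M,\eta}$ is a probability measure. Clearly
$\mu_{M,0}=L_N^M$. This regularization is classical, see for example
\cite{HS,Rogers}. We integrate in $z$ against the probability measure
$$d\rho(z)=\frac{dz}{\pi(1+|z|^2)^2}\,.$$

\begin{definition}[Noise of level $\sigma_N$]\label{def-noise}
An $N\times N$ random matrix $G$ is \emph{$(\sigma,d)$-spread} if its entries
are independent and, with $G'$ an independent copy of $G$,
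$$\PP\big(|G_{ij}-G'_{ij}|\ge\sigma/\sqrt d\big)\ge d/N
\qquad\text{for all }i,j\,.$$
A sequence $G_N$ is a \emph{noise of level $\sigma_N>0$} if
$\E\|G_N\|_2^2\le\Lambda^2\sigma_N^2$ and $G_N$ is
$(\sigma_N/\Lambda,d_N)$-spread, for some constant $\Lambda\ge1$ and some $d_N$
with $d_N/\log^8N\to\infty$.
\end{definition}

\begin{remark}
Let $\xi$ be any non-constant complex random variable of finite variance. The
matrix whose entries are independent copies of $\sigma_N\xi/\sqrt N$ is a noise
of level $\sigma_N$, with $d_N$ of order $N$. It remains one if each entry is
kept with probability $p_N$, set to zero otherwise, and divided by
$\sqrt{p_N}$, as long as $Np_N/\log^8N\to\infty$.
\end{remark}

Throughout, $K_N=\log(1/\sigma_N)$. Our main result is the following.

\begin{theorem}\label{theo1}
Assume that $\sup_N\|A_N\|_2<\infty$, and let $G_N$ be a noise of level
$\sigma_N$, where $\sigma_N\to0$ at any speed. Then, for all large $N$,
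\begin{equation}\label{eq-main}
\E\int\big|u_{A_N+G_N,0}-u_{A_N,\sigma_N}\big|\,d\rho
\le C\Big(\frac{\log K_N}{K_N}+\frac{\log N}{d_N^{1/8}}\Big),
\end{equation}
where $C$ depends only on $\Lambda$ and $\sup_N\|A_N\|_2$. Consequently, for
every bounded continuous function $f$,
\begin{equation}\label{eq-weak}
\int f\,dL_N^{A+G}-\int f\,d\mu_{A_N,\sigma_N}\to0
\qquad\text{in probability.}
\end{equation}
\end{theorem}

The closest earlier results concern polynomially small noise and place a
hypothesis on $A_N$. Wood \cite{Wood} showed that the law of centered i.i.d.\
entries is immaterial when $\sigma_N=N^{-\gamma}$, $\gamma>3/2$, and all but
$o(N/\log N)$ rows of $A_N-z$ satisfy a stability condition. In
\cite[Section 2]{Wood} he expected universality to hold with no condition on
the size of the noise. Theorem \ref{theo1} confirms this for all vanishing
noise, and removes the stability condition; noise of order one is covered by
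Tao and Vu \cite{TV}. Basak, Paquette and Zeitouni \cite[Theorem 2.1]{BPZ1}
found a deterministic equivalent for polynomially small Ginibre noise, when
$A_N-z$ has $(\alpha+o(1))N/\log N$ small singular values. In that setting the
convergence in \eqref{eq-weak} is essentially their result. Vogel and Zeitouni
\cite{VZ} extended the case $\alpha=0$ to a wide class of polynomially small
noises, whose entries need not be independent; see also \cite{OW}. Recently,
Han and Song \cite{HanSong} treated noise of order one with a general variance
profile, for diagonal $A_N$ and entry laws satisfying a Dini condition.

The estimates of \cite{BPZ1,VZ} hold at a fixed $z$, whereas the average over
$z$ in \eqref{eq-main} cannot be dropped. Indeed, let
$A_N=\operatorname{diag}(0,1,\dots,1)$ and $\sigma_N=e^{-N}$, and let $\xi$ be
bounded with an atom at $0$. Then $u_{A_N,\sigma_N}(0)\to-1$, while
$u_{A_N+G_N,0}(0)\le-2+o(1)$ on the event $G_N(1,1)=0$.

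The next theorem says exactly when the Brown measure is obtained.

\begin{theorem}\label{theo2}
Let $A_N$ be bounded in operator norm and converge in $*$-moments to $a$, and
let $0<\sigma_N\to0$. Assume that $\E\|G_N\|_2^2\le\sigma_N^{2\alpha}$ and that
$G_N$ is $(\sigma_N^\beta,d_N)$-spread, where $\alpha,\beta>0$ are constants
and $d_N/\log^8N\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $L_N^{A+G}\to\nu_a$ weakly, in probability.
\item[(ii)] There are $\alpha'>0$ and deterministic matrices $E_N$, with
$\|E_N\|_2\le\sigma_N^{\alpha'}$ for large $N$, such that
$L_N^{A+E}\to\nu_a$ weakly.
\item[(iii)] $\displaystyle\lim_{\e\downarrow0}\limsup_{N\to\infty}
\int\frac1N\sum_{j=1}^N\log^+\frac{\e}{\max\{s_j(A_N-z),\sigma_N\}}
\,d\rho(z)=0$.
\end{enumerate}
\end{theorem}

The Gaussian matrices of \cite{GWZ} satisfy the assumptions with
$\sigma_N=1/N$. Thus the implication (ii)$\Rightarrow$(i) contains both main
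theorems of that paper, with no regularity condition on $a$. Condition (iii)
identifies the noise levels at which \'Sniady's regularization takes place.

One may also ask how many entries have to be perturbed. For the related problem
of pseudospectral shattering, Shah, Srivastava and Zeng \cite{SSZ} showed that
$N$ times a power of $\log N$ Gaussian entries suffice. For the spectral
measure, $o(N)$ entries are enough.

\begin{theorem}\label{theo3}
Assume that $\sup_N\|A_N\|_2<\infty$, $0<\sigma_N\to0$ and $n_N\le N$. Let
$$G_N=\sigma_N\sum_{s=1}^{n_N}\xi_s\,e_{i_s}e_{j_s}^*\,,$$
where all variables are independent, $i_s,j_s$ are uniform on $\{1,\dots,N\}$,
and the $\xi_s$ are copies of a variable $\xi$ with
\begin{equation}\label{eq-xi}
\E|\xi|^2<\infty,\qquad \sup_{w\in\C}\E\log^+\frac1{|\xi-w|}<\infty\,.
\end{equation}
If $n_NK_N/N\to\infty$, then the left side of \eqref{eq-main} tends to $0$, and
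\eqref{eq-weak} holds.
\end{theorem}

The second condition in \eqref{eq-xi} holds if $\xi$ has a bounded density on
the line or in the plane. It excludes atoms, and we do not know whether Theorem
\ref{theo3} remains true when they are present.

We turn to examples. Let $J_{\ell,N}$ be the $N\times N$ block diagonal matrix
made of $\lfloor N/\ell\rfloor$ copies of $T_\ell$, completed by an identity
block.

\begin{corollary}\label{cor}
Let $G_N$ and $\sigma_N$ be as in Theorem \ref{theo1} or Theorem \ref{theo3}.
\begin{enumerate}
\item[(a)] Let $A_N$ be the Toeplitz matrix whose symbol is a fixed Laurent
polynomial $p$. If $K_N=o(N)$, then $L_N^{A+G}$ converges weakly, in
probability, to the law of $p(U)$, with $U$ uniform on the unit circle.
\item[(b)] Let $A_N=J_{\ell,N}$, where $\ell=\ell_N\to\infty$ either divides
$N$ or is $o(N)$. If $K_N/\ell\to\kappa\in[0,\infty]$, then $L_N^{A+G}$
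converges weakly, in probability, to the uniform law on the circle
$\{|z|=e^{-\kappa}\}$.
\end{enumerate}
\end{corollary}

Part (a) was known for polynomially small noise \cite{BPZ2}, and for Gaussian
noise down to stretched exponential levels \cite{SV}. Part (b) with $\ell=N$
shows that the condition $K_N=o(N)$ cannot be weakened. Gaussian cases of part
(b) appear in \cite{DH,FPZ}, and cases with $\kappa\in\{0,\infty\}$ and
polynomially small i.i.d.\ noise appear in \cite{Wood}.

The same matrices show that the threshold in Theorem \ref{theo3} and the first
error term in \eqref{eq-main} are optimal.

\begin{proposition}\label{prop-sharp}
{\rm(a)} In the setting of Theorem \ref{theo3}, suppose instead that $K_N=O(N)$
and $n_NK_N=O(N)$. Then \eqref{eq-weak} fails for some sequence $A_N$ of
operator norm at most one.

{\rm(b)} Let $\ell$ be a sufficiently large divisor of $N$, let
$A_N=J_{\ell,N}$ and $\sigma_N=e^{-\ell}$, and let $G_N$ have independent
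centered entries of variance $\sigma_N^2/N$. Then the left side of
\eqref{eq-main} is at least an absolute positive constant times
$\log K_N/K_N$.
\end{proposition}

The proofs do not invoke bounds on the least singular value. Their place is
taken by a deterministic fact, Proposition \ref{prop-deloc}: for most $z$, the
approximate null vectors of $M-z$ cannot be concentrated on few coordinates. We
prove it by a spectral factorization on small circles. Theorem \ref{theo1} then
follows by exposing one column, as is customary in invertibility problems, and
applying a small ball estimate in the manner of Esseen \cite{Esseen} and
Hal\'asz \cite{Halasz}. For Theorem \ref{theo3} we add the entries one at a
time while lowering $\eta$. This is in the spirit of the process used by Sah,
Sahasrabudhe and Sawhney \cite{SSS} for the sparse circular law.

We close the introduction with some notation. We write $\br M=1+\|M\|_2$ and
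$$m_{M,\eta}(z)=\eta\,\partial_\eta u_{M,\eta}(z)
=\frac1N\sum_{j=1}^N\frac{\eta^2}{s_j(M-z)^2+\eta^2}\in[0,1]\,.$$
Since $m_{M,\eta}$ increases with $\eta$, the function
$t\mapsto u_{M,e^{-t}}(z)$ is convex and decreasing. The letter $C$ stands for
constants that may change from line to line, and we often drop the index $N$.

\section{Proof of Theorem \ref{theo1}}
We begin with some elementary estimates.

\begin{lemma}
There is an absolute constant $C$ such that, for all $N\times N$ matrices
$M,M'$, all $\eta,t>0$ and all $0\le s\le t$,
\begin{gather}
|u_{M,\eta}-u_{M',\eta}|\le\|M-M'\|_2/(2\eta),\label{eq-lip}\\
0\le u_{M,1}(z)-u_{M,0}(z)\le\log(2\br M)
+\int\log^+\frac1{|z-\lambda|}\,dL_N^M(\lambda),\label{eq-budget}\\
\int(u_{M,e^{-s}}-u_{M,e^{-t}})\,d\rho\le C\br M\frac{t-s}t,\qquad
\int m_{M,e^{-t}}\,d\rho\le\frac{C\br M}t,\label{eq-window}\\
\int(u_{M,e^{-t}}-u_{M,0})\,d\rho\le\frac{C\br M N}t\,.\label{eq-tail}
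\end{gather}
\end{lemma}

\begin{proof}
The function $s\mapsto\frac12\log(s^2+\eta^2)$ has Lipschitz constant
$1/(2\eta)$, so \eqref{eq-lip} follows from the Hoffman--Wielandt inequality
for singular values. By Jensen's inequality,
$u_{M,1}(z)\le\log(\br M+|z|)$, and for every $\lambda$,
$$\log(\br M+|z|)-\log|z-\lambda|
\le\log(1+\br M+|\lambda|)+\log^+\frac1{|z-\lambda|}\,.$$
Integrating against $L_N^M$, and using Schur's inequality
$\int|\lambda|^2dL_N^M\le\|M\|_2^2$, we get \eqref{eq-budget}. In particular
$h=u_{M,1}-u_{M,0}$ satisfies $\int h^2d\rho\le C\br M$.

By convexity, $u_{M,e^{-s}}-u_{M,e^{-t}}\le h\,(t-s)/t$ and
$m_{M,e^{-t}}\le h/t$, which gives \eqref{eq-window}. If all singular values of
$M-z$ are at least $e^{-t/2}$, then $u_{M,e^{-t}}(z)-u_{M,0}(z)\le e^{-t}$.
Otherwise $h(z)\ge t/(2N)$, and the same difference is at most
$h(z)\le2Nh(z)^2/t$. This proves \eqref{eq-tail}.
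\end{proof}

Let $\sigma=e^{-K}$ with $K\ge2$, and let $M$ be a random matrix with
$\E\|M-A\|_2\le C\sigma$, where $\|A\|_2\le C$. Apply \eqref{eq-lip} with
$\eta=K\sigma$, and then \eqref{eq-window} to both $M$ and $A$. This gives
\begin{equation}\label{eq-stab}
\E\int|u_{M,\sigma}-u_{A,\sigma}|\,d\rho\le C\,\frac{\log K}K\,.
\end{equation}
Our task is therefore to compare $u_{B,\sigma}$ with $u_{B,0}$, where $B=A+G$.

Given a matrix $M$ and $\eta,b>0$, define the following functions of $z$:
\begin{align*}
H&=(M-z)^*(M-z)+\eta^2,& w_i&=\eta^2(H^{-1})_{ii},&
q&=\tfrac1N\#\{i:w_i\ge e^{-b}\},\\
\widetilde H&=(M-z)(M-z)^*+\eta^2,&
\widetilde w_i&=\eta^2(\widetilde H^{-1})_{ii},&
\widetilde q&=\tfrac1N\#\{i:\widetilde w_i\ge e^{-b}\}.
\end{align*}
Thus $q$ and $\widetilde q$ are the proportions of coordinates on which the
right and left approximate kernels of $M-z$ are visible. Set
$$Q(M,\eta,b)=\int q\,\widetilde q\,d\rho\,.$$
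From now on $c=1/672$. The next proposition is the heart of the paper.

\begin{proposition}\label{prop-deloc}
There is an absolute constant $C$ such that, for every square matrix $M$, every
$b>0$ and every $0<\eta\le e^{-b}$,
$$b\int m_{M,e^{cb}\eta}\,d\rho
\le C\br M\big(Q(M,\eta,b)^{1/4}+e^{-cb}\big)\,.$$
\end{proposition}

We also need a dimension-free form of the Kolmogorov--Rogozin inequality.

\begin{lemma}\label{lem-LO}
Let $g_1,\dots,g_n$ be independent complex random variables with
$\PP(|g_j-g_j'|\ge\tau)\ge p$, where $g_j'$ is an independent copy of $g_j$.
Let $v_1,\dots,v_n\in\C^N$ have norm at least $v$. Then, for all $v_0\in\C^N$
and $t>0$,
$$\PP\Big(\Big\|v_0+\sum_{j=1}^ng_jv_j\Big\|\le t\Big)
\le\frac C{\sqrt{pn}}\Big(1+\frac t{\tau v}\Big),$$
with $C$ an absolute constant.
\end{lemma}

Both statements are proved in Section \ref{sec-aux}. Together they show that
the singular values below the noise level contribute little.

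\begin{proposition}\label{prop-below}
Let $N\ge2$ and $\sigma=e^{-K}$ with $K\ge2$. If $B$ is $(\sigma,d)$-spread,
then
$$\E\int(u_{B,\sigma}-u_{B,0})\,d\rho
\le C\Big(\frac{\log K}K+\frac{\log N}{d^{1/8}}\Big),$$
where $C$ depends only on an upper bound for $\E\|B\|_2^2$.
\end{proposition}

\begin{proof}
Fix $z$ and $b>0$, and use the notation above with $M=B$ and
$\eta=\sigma e^{-2b}$. Let $x_i$ be the $i$-th column of $B-z$. The matrix
$\widetilde H_i=\widetilde H-x_ix_i^*$ depends only on the other columns. From
the identity $\eta^2H^{-1}=I-(B-z)^*\widetilde H^{-1}(B-z)$ and the
Sherman--Morrison formula,
$$w_i=\big(1+\|\widetilde H_i^{-1/2}x_i\|^2\big)^{-1}.$$
Let $I_i$ be the set of those $j$ for which $v_j=\widetilde H_i^{-1/2}e_j$ has
norm at least $e^{-b/2}/\eta$. Since $\widetilde H_i\le\widetilde H$, we have
$|I_i|\ge N\widetilde q$.

Condition on the other columns, and then on the coordinates of $x_i$ outside
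$I_i$. If $I_i$ is nonempty, Lemma \ref{lem-LO} with $\tau=\sigma/\sqrt d$,
$p=d/N$ and $t=e^{b/2}$ bounds the conditional probability of
$\{w_i\ge e^{-b}\}$ by
$$C\,(d|I_i|/N)^{-1/2}\big(1+\sqrt d\,e^{-b}\big)\,.$$
Multiply by $|I_i|/N\le1$, take expectations and average over $i$. We find
$\E[q\widetilde q\,]\le C(d^{-1/2}+e^{-b})$, and the same bound then holds for
$\E Q$. The inequalities of Cauchy--Schwarz and Jensen give
$\E[\br BQ^{1/4}]\le C(\E Q)^{1/4}$. Hence, by Proposition \ref{prop-deloc},
\begin{equation}\label{eq-count}
\E\int m_{B,\sigma e^{-2b}}\,d\rho\le\frac Cb\big(d^{-1/8}+e^{-cb}\big)\,.
\end{equation}

Set $b_1=c^{-1}\log K$ and $b_2=N^2b_1$, and split $u_{B,\sigma}-u_{B,0}$ at the
levels $\sigma e^{-2b_1}$ and $\sigma e^{-2b_2}$. By \eqref{eq-window}, the
first piece contributes at most $C\log K/K$. The second piece equals
$2\int_{b_1}^{b_2}m_{B,\sigma e^{-2b}}\,db$, so by \eqref{eq-count} it
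contributes at most $C(d^{-1/8}\log N+1/K)$. By \eqref{eq-tail}, the third
contributes at most $C/N$, which is absorbed because $d\le N$.
\end{proof}

We can now finish the proof of Theorem \ref{theo1}. The matrix $B=A+G$ is
$(\sigma/\Lambda,d)$-spread. Proposition \ref{prop-below} compares $u_{B,0}$
with $u_{B,\sigma/\Lambda}$, then \eqref{eq-window} compares the latter with
$u_{B,\sigma}$, and \eqref{eq-stab} compares this with $u_{A,\sigma}$. This
proves \eqref{eq-main}. For smooth compactly supported $f$, the difference in
\eqref{eq-weak} equals
$\frac1{2\pi}\int\Delta f\,(u_{B,0}-u_{A,\sigma})\,dz$, and so tends to $0$ in
mean. Both measures have mass one, and
$\E\int|\lambda|^2dL_N^B\le\E\|B\|_2^2\le C$. Hence both are tight, and
\eqref{eq-weak} extends to all bounded continuous $f$.
\qed

\subsection{Proofs of Proposition \ref{prop-deloc} and Lemma \ref{lem-LO}}
\label{sec-aux}
We use the matrix Fej\'er--Riesz theorem \cite{Rosenblatt,Rosenblum}. It states
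that a matrix-valued trigonometric polynomial which is positive definite on a
circle equals $F^*F$ on that circle, where $F$ is a matrix polynomial in $z$
that is invertible at every point of the closed disc.

\bigskip\noindent
{\bf Proof of Proposition \ref{prop-deloc}:}
Put $\e=e^{-b/168}$, so that $e^{cb}=\e^{-1/4}$, and write
$m=m_{M,e^{cb}\eta}$. We may assume $\e\le1/16$, since for bounded $b$ the
claim follows from $m\le1$. Fix $\theta\in(0,1]$ and set $r=\sqrt\theta$. For
$z_0\in\C$, let $D$ and $D'$ be the discs with center $z_0$ and radii $r$ and
$r/2$. We write $\avg$ for the normalized integral over a disc or a circle.

\medskip\noindent
\emph{Step 1: extending the approximate kernel from a circle.}
On $\partial D$, the matrix $H$ is a positive definite trigonometric
polynomial. Factor it as $F^*F$, and define on $\overline D$
$$W=\eta^2(F^*F)^{-1}\,.$$
The holomorphic $2N\times N$ matrix $\binom{M-z}{\eta I}F(z)^{-1}$ is an
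isometry on $\partial D$. By the maximum principle it is a contraction in $D$.
This means that $H\le F^*F$, so
\begin{equation}\label{eq-W}
0<W\le\eta^2H^{-1}\le I\qquad\text{in }D\,.
\end{equation}
Each function $\log W_{ii}=\log\|\eta\,e_i^*F^{-1}\|^2$ is subharmonic, with
boundary values $\log w_i\le0$. The loss in \eqref{eq-W} is measured by
$$Y=\frac1N\log\frac{\det(\eta^2H^{-1})}{\det W}
=\frac2N\log|\det F|-2u_{M,\eta}\ge0\,.$$
The first term on the right is harmonic and equals $2u_{M,\eta}$ on
$\partial D$, while $u_{M,\eta}$ is subharmonic. By Jensen's formula,
$$\avg_{D'}Y\le2\big(\avg_{\partial D}u_{M,\eta}-u_{M,\eta}(z_0)\big)
=2\int\log^+\frac r{|z_0-\zeta|}\,d\mu_{M,\eta}(\zeta)=:\Gamma(z_0)\,.$$
The density of $\rho$ is at most $1/\pi$, and
$\int\log^+(r/|z|)\,dz=\pi r^2/2$. Therefore
\begin{equation}\label{eq-Gamma}
\int\Gamma\,d\rho\le r^2=\theta\,.
\end{equation}

\medskip\noindent
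\emph{Step 2: a localized kernel is small.}
Suppose that $S\subset\{1,\dots,N\}$ satisfies
\begin{equation}\label{eq-S}
W_{ii}\le\e^7\quad\text{on }D',\qquad\text{for all }i\notin S\,.
\end{equation}
With $x=|S|/N$, we claim that
\begin{equation}\label{eq-local}
b\,\avg_{D'}m\le C\Big(x\log\frac{2\br M}{x\theta}+\Gamma(z_0)
+\br Me^{-cb}\Big),
\end{equation}
where the first term is $0$ if $S$ is empty.

Fix $z\in D'$. Let $\alpha_j$ and $\beta_j$ be the eigenvalues of
$\eta^2H^{-1}$ and of $W$, in decreasing order. Then $\beta_j\le\alpha_j$ by
\eqref{eq-W}, and $\sum_j\log(\alpha_j/\beta_j)=NY$. So at most
$NY/\log(1/\e)$ indices satisfy both $\alpha_j>\e$ and $\beta_j\le\e^2$. Let
$V$ be the span of the eigenvectors of $W$ with eigenvalue larger than $\e^2$.
Since $Nm\le\sum_j\min\{1,\e^{-1/2}\alpha_j\}$, we obtain
\begin{equation}\label{eq-dimV}
Nm\le\dim V+\frac{NY}{\log(1/\e)}+N\e^{1/2}\,.
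\end{equation}
For $v\in V$, \eqref{eq-W} and $\eta\le\e^2$ give
$$\|(M-z)v\|^2\le v^*Hv\le\eta^2v^*W^{-1}v\le\e^2\|v\|^2\,.$$

Let $P_V$, $P_S$ and $P_{S^c}$ be the orthogonal projections onto $V$ and onto
the two coordinate subspaces. As $P_V\le\e^{-2}W$, \eqref{eq-S} yields
$\tr(P_{S^c}P_V)\le N\e^5$. Thus at most $N\e$ singular values of $P_{S^c}|_V$
exceed $\e^2$. Also, at most $N\e\|M\|_2$ singular values of $M$ exceed $1/\e$.
Consequently there is a subspace $V'\subset V$, of codimension at most
$N\e\br M$ in $V$, on which
$$\|P_{S^c}v\|\le\e^2\|v\|,\qquad\|MP_{S^c}v\|\le\e\|v\|\,.$$
If $S$ is empty then $V'=\{0\}$. Otherwise, let $M_S$ be the principal
submatrix of $M$ indexed by $S$. For $v\in V'$ we have $\|P_Sv\|\ge\|v\|/2$ and
$$\|(M_S-z)P_Sv\|=\|P_S(M-z)v-P_SMP_{S^c}v\|\le2\e\|v\|
\le\e^{1/2}\|P_Sv\|\,.$$
So $M_S-z$ has at least $\dim V'$ singular values not exceeding $\e^{1/2}$,
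whence
$$\tfrac12\log(1/\e)\dim V'\le|S|\,\big(u_{M_S,1}-u_{M_S,0}\big)(z)\,.$$
Here $u_{M_S,\cdot}$ and $\|M_S\|_2$ are normalized by the dimension $|S|$.
Inserting this in \eqref{eq-dimV}, and recalling that $\log(1/\e)=b/168$, we
get
$$b\,m\le C\big(x\,(u_{M_S,1}-u_{M_S,0})+Y+\br Me^{-cb}\big)
\qquad\text{on }D'.$$
The set $S$ does not depend on $z\in D'$, and $\br{M_S}\le\br M/\sqrt x$.
Moreover $\avg_{D'}\log^+(1/|z-\lambda|)\le\log(2/r)+1/2$ for every $\lambda$.
Averaging over $D'$ and applying \eqref{eq-budget} to $M_S$ proves
\eqref{eq-local}.

\medskip\noindent
\emph{Step 3: choice of $S$.}
Call $z_0$ \emph{bad} if $q\widetilde q>\theta^2$ on more than half of
$\partial D$. For a bad center we take $S=\{1,\dots,N\}$, so that \eqref{eq-S}
is vacuous.

If $z_0$ is not bad, then one of the inequalities $q\le\theta$ and
$\widetilde q\le\theta$ holds on a set $\Sigma$ that covers at least a quarter
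of $\partial D$. Transposing $M$ exchanges $q$ with $\widetilde q$ and leaves
$m$, $\Gamma$ and $\br M$ unchanged, so we may assume that $q\le\theta$ on
$\Sigma$. Let $S$ consist of those $i$ for which $w_i\ge e^{-b}$ on at least
half of $\Sigma$. Then $|S|\le2\theta N$ by Markov's inequality. For
$i\notin S$ we have $\avg_{\partial D}\log w_i\le-b/8$. The Poisson kernel of
$D$, relative to normalized arc length, is at least $1/3$ at points of $D'$.
Since $\log w_i\le0$, subharmonicity gives $W_{ii}\le e^{-b/24}=\e^7$ on $D'$.
This is \eqref{eq-S}.

In both cases, \eqref{eq-local} shows that
$$b\,\avg_{D'}m\le C\br M\Big(\big(\theta+\mathbf 1_{\{z_0\text{ bad}\}}\big)
\log\frac2\theta+\Gamma(z_0)+e^{-cb}\Big).$$
We integrate this against $d\rho(z_0)$. Translations of length at most one
change the density of $\rho$ by a bounded factor. Hence the integral of the
left side is at least $C^{-1}b\int m\,d\rho$, and the bad centers have measure
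at most $CQ/\theta^2$, where $Q=Q(M,\eta,b)\le1$. With \eqref{eq-Gamma}, we
arrive at
$$b\int m\,d\rho\le C\br M\Big(\big(\theta+Q\theta^{-2}\big)\log\frac2\theta
+e^{-cb}\Big).$$
Take $\theta=Q^{1/3}$ if $Q>0$, and let $\theta\to0$ if $Q=0$.
\qed

\bigskip\noindent
{\bf Proof of Lemma \ref{lem-LO}:}
By scaling we may take $t=1$. Let $X=v_0+\sum_jg_jv_j$. Let $\gamma$ be a
standard Gaussian vector in $\C^N=\mathbb R^{2N}$, denote the real scalar
product by a dot, and set $\phi_j=\E\,e^{i\gamma\cdot(g_jv_j)}$, the
expectation being over $g_j$. Then
$$\PP(\|X\|\le1)\le e^{1/2}\,\E e^{-\|X\|^2/2}
\le e^{1/2}\,\E_\gamma\prod_j|\phi_j|
\le e^{1/2}\,\E_\gamma\exp\Big(-\frac12\sum_j(1-|\phi_j|^2)\Big).$$
Here $1-|\phi_j|^2=\E[1-\cos(\gamma\cdot(g_j-g_j')v_j)]$. Choose $j$ uniformly,
and let $y$ have the law of $(g_j-g_j')v_j$ conditioned on
$|g_j-g_j'|\ge\tau$. Then $\|y\|\ge\tau v$ and
$$\sum_j(1-|\phi_j|^2)\ge pn\,\E_y[1-\cos(\gamma\cdot y)]\,.$$
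By Jensen's inequality, the probability is at most
$e^{1/2}\,\E_y\E_\gamma\,e^{-pn(1-\cos(\gamma\cdot y))/2}$. For fixed $y$, the
variable $\gamma\cdot y$ is Gaussian with variance $\|y\|^2$, so its reduction
modulo $2\pi$ has density at most $C(1+1/(\tau v))$. Finally,
$\int_{-\pi}^\pi e^{-pn(1-\cos s)/2}ds\le C/\sqrt{pn}$.
\qed

\section{Proof of Theorem \ref{theo2}}
For $\e>0$, let $u_{a,\e}(z)=\frac12\varphi(\log(|a-z|^2+\e^2))$. Convergence
in $*$-moments and dominated convergence give $u_{A_N,\e}\to u_{a,\e}$ in
$L^1(\rho)$. Also, $u_{a,\e}$ decreases to $u_a\in L^1(\rho)$ as
$\e\downarrow0$. We can therefore choose $\e_N\to0$ so slowly that
$$u_{A_N,\e_N}\to u_a\quad\text{in }L^1(\rho),\qquad\log(1/\e_N)=o(K_N)\,.$$
For a sequence $M_N$ of possibly random matrices, consider
$$\Phi_N(\gamma)=\E\int\big(u_{M_N,\e_N}-u_{M_N,\sigma_N^\gamma}\big)\,d\rho\,.$$
This function of $\gamma$ is concave and increasing, and it vanishes at
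$\log(1/\e_N)/K_N=o(1)$. Hence $\Phi_N(\gamma)\to0$ for one fixed $\gamma>0$ if
and only if this holds for every fixed $\gamma>0$. In that case we call the
sequence $M_N$ \emph{tame}.

Suppose that $\E\|M_N-A_N\|_2\le\sigma_N^\delta$ for some $\delta>0$. By
\eqref{eq-lip},
$\E\sup_z|u_{M_N,\eta}-u_{A_N,\eta}|\to0$ both for $\eta=\e_N$ and for
$\eta=\sigma_N^{\delta/2}$. It follows that
\begin{equation}\label{eq-tame}
\E\int|u_{M_N,\e_N}-u_a|\,d\rho\to0,\qquad\text{and}\qquad
M_N\text{ is tame}\iff A_N\text{ is tame}.
\end{equation}

Next, for every matrix $M$ and every $\eta>0$,
$$0\le u_{M,\eta}(z)-\frac1N\sum_j\log\max\{s_j(M-z),\eta\}\le m_{M,\eta}(z)\,.$$
In view of \eqref{eq-window}, condition (iii) is thus equivalent to
$$\lim_{\e\downarrow0}\limsup_{N\to\infty}
\int(u_{A_N,\e}-u_{A_N,\sigma_N})\,d\rho=0\,.$$
This says that $\liminf_N\int u_{A_N,\sigma_N}d\rho\ge\int u_a\,d\rho$, that
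is, that $A_N$ is tame.

\medskip\noindent
(iii)$\Rightarrow$(i). By \eqref{eq-tame}, $B_N=A_N+G_N$ is tame, and so
$\E\int|u_{B_N,\sigma_N^\beta}-u_a|\,d\rho\to0$. Proposition \ref{prop-below},
applied with $\sigma=\sigma_N^\beta$, gives
$\E\int|u_{B_N,0}-u_a|\,d\rho\to0$. Taking Laplacians yields (i).

\medskip\noindent
(i)$\Rightarrow$(ii). With probability tending to one,
$\|G_N\|_2\le\sigma_N^{\alpha/2}$ and $L_N^{A+G}$ lies within L\'evy--Prokhorov
distance $o(1)$ of $\nu_a$. Let $E_N$ be such a realization of $G_N$.

\medskip\noindent
(ii)$\Rightarrow$(iii). Let $M_N=A_N+E_N$. We have
$\int\log|z-\lambda|\,d\rho(z)=\frac12\log(1+|\lambda|^2)$, and the measures
$L_N^M$ have bounded second moments. Hence
$\int u_{M_N,0}\,d\rho\to\int u_a\,d\rho$. Since
$u_{M_N,0}\le u_{M_N,\sigma_N}$, the first part of \eqref{eq-tame} shows that
$M_N$ is tame. By the second part, so is $A_N$.
\qed

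\section{Proof of Theorem \ref{theo3}}
We first estimate the effect of one noisy entry.

\begin{lemma}\label{lem-step}
Let $M$ be deterministic, let $i,j$ be uniform and $\xi$ satisfy
\eqref{eq-xi}, all three independent, and set $M'=M+\sigma\xi e_ie_j^*$. For
$b>0$ and $\eta=\sigma e^{-2b}$,
$$\E\int(u_{M',\eta}-u_{M,\eta})\,d\rho\ge\frac{b\,Q(M,\eta,b)-C}N\,,$$
where $C$ depends only on the law of $\xi$.
\end{lemma}

\begin{proof}
With $R=(M-z)^*\widetilde H^{-1}$, we have
$$\begin{pmatrix}\eta&M-z\\-(M-z)^*&\eta\end{pmatrix}^{-1}
=\begin{pmatrix}\eta\widetilde H^{-1}&-R^*\\R&\eta H^{-1}\end{pmatrix},$$
and the matrix being inverted has determinant $\det H$. Passing from $M$ to
$M'$ changes two of its entries. The determinant formula for a perturbation of
rank two gives
$$N(u_{M',\eta}-u_{M,\eta})=\frac12\log\Big(|1+\sigma\xi R_{ji}|^2
+\frac{\sigma^2|\xi|^2}{\eta^2}\,\widetilde w_iw_j\Big).$$
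With probability $q\widetilde q$, both $\widetilde w_i$ and $w_j$ are at least
$e^{-b}$. The right side is then at least $b+\log|\xi|$, and
$\E\log|\xi|\ge-C$. For the other pairs $(i,j)$, it is at least
$\log|1+\lambda\xi|$ with $\lambda=\sigma R_{ji}$. For $\lambda\ne0$,
distinguishing whether or not $|\lambda\xi|\ge1/2$, we see that
$$-\log|1+\lambda\xi|\le\log2+\log^+(2|\xi|)+\log^+\frac1{|\xi+1/\lambda|}\,.$$
By \eqref{eq-xi}, the expectation of this is bounded uniformly in $\lambda$.
\end{proof}

We now let the last $n'$ entries arrive one by one while $\eta$ decreases. Set
$$\omega=\min\{nK/N,\sqrt K\},\qquad n'=\lceil\omega N/K\rceil,\qquad
b_*=K/\sqrt\omega,\qquad L=4/c\,.$$
Then $\omega\to\infty$ and $b_*\to\infty$. Moreover $n'\le n$, $n'=o(N)$ and
$b_*n'\ge N\sqrt\omega$. For $0\le k\le n'$, let $B_k$ be the matrix $B=A+G$
with the last $k$ terms of $G$ removed, so that $B_0=B$. Since $n\le N$, we
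have $\E\|B_k-A\|_2^2\le C\sigma^2$. Define
$$b_k=b_*\frac{(n'+L)^2}{(k+L)^2},\qquad\eta_k=\sigma e^{-2b_k},\qquad
f_k=\E\int u_{B_k,\eta_k}\,d\rho\,.$$

Fix $1\le k\le n'$, and write $b=b_{k-1}$, $\eta=\eta_{k-1}$ and
$\overline Q=\E\,Q(B_k,\eta,b)$. Since
$$\log(\eta_k/\eta)=2(b_{k-1}-b_k)\le\frac{4b}{k+L}\le cb\,,$$
we have $u_{B_k,\eta_k}-u_{B_k,\eta}\le\frac{4b}{k+L}\,m_{B_k,e^{cb}\eta}$. We
bound the expected integral of this by Proposition \ref{prop-deloc}, using
$\E[\br{B_k}Q^{1/4}]\le C\overline Q^{1/4}$ as before. We then apply Lemma
\ref{lem-step} conditionally on $B_k$. The result is
$$f_k-f_{k-1}\le\frac C{k+L}\big(\overline Q^{1/4}+e^{-cb}\big)
-\frac{b\,\overline Q}N+\frac CN\,.$$
For $X,Y>0$ and $Q\ge0$ one has $XQ^{1/4}-YQ\le X^{4/3}Y^{-1/3}$. Also
$b\ge b_k$ and $e^{-cb}\le C/b_k$. Therefore
$$f_k-f_{k-1}\le\frac{C\,(N/b_*)^{1/3}}{(n'+L)^{2/3}(k+L)^{2/3}}
+\frac{C\,(k+L)}{b_*(n'+L)^2}+\frac CN\,.$$
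Summing over $k$ gives
$$f_{n'}-f_0\le C\Big(\Big(\frac N{b_*n'}\Big)^{1/3}+\frac1{b_*}
+\frac{n'}N\Big)=o(1)\,.$$

It remains to identify the two ends. By \eqref{eq-window}, the bound
$b_*/K=o(1)$, and \eqref{eq-stab},
$$f_{n'}=\E\int u_{B_{n'},\sigma}\,d\rho+o(1)=\int u_{A,\sigma}\,d\rho+o(1)\,.$$
By \eqref{eq-tail} and $N/b_0\le L^2N/(b_*n')=o(1)$, we have
$f_0=\E\int u_{B,0}\,d\rho+o(1)$. Hence
$$\E\int u_{B,0}\,d\rho\ge\int u_{A,\sigma}\,d\rho-o(1)\,.$$
On the other hand $u_{B,0}\le u_{B,\sigma}$, and
$\E\int|u_{B,\sigma}-u_{A,\sigma}|\,d\rho\to0$ by \eqref{eq-stab}. It follows
that $\E\int|u_{B,0}-u_{A,\sigma}|\,d\rho\to0$. We deduce \eqref{eq-weak}
exactly as in Theorem \ref{theo1}.
\qed

\section{Proof of Corollary \ref{cor}}\label{sec-cor}
By \eqref{eq-weak}, we only need to find the limit of $\mu_{A_N,\sigma_N}$.

(a) The matrix $A_N$ differs from the circulant $Z_N$ with symbol $p$ by a
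matrix of bounded rank, and both are bounded in norm. Interlacing of singular
values gives
$$|u_{A_N,\sigma_N}(z)-u_{Z_N,\sigma_N}(z)|
\le C\,\frac{K_N+\log(2+|z|)}N\to0\,.$$
As $Z_N$ is normal, $\mu_{Z_N,\sigma_N}$ is the convolution of $L_N^Z$ with the
dilation of $\rho$ by $\sigma_N$. The eigenvalues of $Z_N$ are the values of
$p$ at the $N$-th roots of unity, and the claim follows.

(b) For a block diagonal matrix, $\mu_{\cdot,\sigma}$ is the average of the
measures of the blocks, weighted by their sizes. So it is enough to treat
$T_\ell$. If $|z|>1$, all singular values of $T_\ell-z$ are at least $|z|-1$.
If $|z|<1$, then $\ell-1$ of them are at least $1-|z|$, because $T_\ell$
differs from a unitary matrix by a matrix of rank one. The product of these
$\ell-1$ values is the operator norm of the adjugate of $T_\ell-z$, which is
$\pm\sum_{k<\ell}z^{\ell-1-k}T_\ell^k$. That norm lies between $1$ and
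$1/(1-|z|)$. Hence the smallest singular value $s$ satisfies
\begin{equation}\label{eq-jordan}
(1-|z|)|z|^\ell\le s\le|z|^\ell\,.
\end{equation}
Since $u_{T_\ell,0}=\log|z|$, we obtain for $|z|\ne0,1$ that
\begin{equation}\label{eq-circle}
u_{T_\ell,\sigma}(z)\to\max\{\log|z|,-\kappa\}\,.
\end{equation}
The convergence is dominated, as $\log|z|\le u_{T_\ell,\sigma}\le\log(2+|z|)$.
The limit is the logarithmic potential of the uniform law on
$\{|z|=e^{-\kappa}\}$.
\qed

\section{Proof of Proposition \ref{prop-sharp}}
(a) Take $A_N=J_{\ell,N}$ with
$\ell=\min\{\lfloor K\rfloor,\lfloor N/2\rfloor\}$, and pass to a subsequence
along which $K/\ell\to\kappa<\infty$. By \eqref{eq-circle}, the mass that
$\mu_{A_N,\sigma_N}$ gives to $\{|z|\le e^{-\kappa}/2\}$ tends to $0$. The
probability that no $i_s$ falls among the rows of a given Jordan block is
$(1-\ell/N)^n\ge4^{-n\ell/N}$, which is bounded below. The matrix $A_N+G_N$ is
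block triangular with respect to these untouched blocks, so each of them
contributes $\ell$ zero eigenvalues. The Jordan blocks occupy at least half of
the rows. Thus $\E L_N^{A+G}(\{0\})$ stays bounded away from $0$, and
\eqref{eq-weak} fails.

(b) In the expansion of $\det(M+G)$ by minors of $G$, distinct minors are
orthogonal, and a minor of size $k$ has second moment $k!\,(\sigma^2/N)^k$.
Together with the Cauchy--Binet formula and $k!=\int_0^\infty t^ke^{-t}dt$, this
gives the well-known identity
$$\E|\det(M+G)|^2=\int_0^\infty e^{-t}
\prod_{j=1}^N\Big(s_j(M)^2+\frac{\sigma^2t}N\Big)\,dt\,.$$
Let $M=J_{\ell,N}-z$ with $|z|\le1/10$, and let $k=N/\ell$. By
\eqref{eq-jordan}, $k$ singular values of $M$ are at most $\sigma/\sqrt\ell$.
The factor corresponding to each of them is at most
$$\frac{\sigma^2}\ell\Big(1+\frac tk\Big)\le\frac{4\sigma^2}\ell\,e^{t/(4k)}\,.$$
The other singular values are at least $9/10$, so their factors are at most
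$s_j(M)^2e^{t/(4N)}$. Therefore
$\E|\det(M+G)|^2\le2\,(4/\ell)^ke^{2Nu_{A,\sigma}(z)}$, and Jensen's inequality
yields
$$\E\,u_{A+G,0}(z)\le u_{A,\sigma}(z)-\frac{\log(\ell/8)}{2\ell}\,.$$
Since $K=\ell$, integrating over $\{|z|\le1/10\}$ completes the proof.
\qed

\end{document}
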